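\documentclass[11pt,reqno]{amsart}
\usepackage{fullpage,amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{introBGI}{Theorem~\ref{thm:BGI}}
\newtheorem*{introSharp}{Theorem~\ref{thm:sharp}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\SC}{\mathcal{S}}
\newcommand{\DS}{\mathcal{DS}}
\newcommand{\mH}{\mathcal{H}}
\newcommand{\mF}{\mathcal{F}}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\pr}{pr}

\begin{document}

\title{The Optimal Bounded Geodesic Image Theorem for Submanifold Projection}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Sabalka and Savchuk showed that a geodesic in the sphere complex of $M_n=\#^n S^2\times S^1$ which avoids a nonseparating sphere has bounded projection to the complement of that sphere. We prove that the bound can be taken to be $8$, for every rank $n$ and for projection to every submanifold. We also prove that $8$ is best possible for every $n\ge 11$, already for the complement of a nonseparating sphere. The upper bound makes no use of hyperbolicity. It follows from a contraction property of submanifold projection, which we establish by surgery.
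\end{abstract}

\maketitle

\section{Introduction}

The Bounded Geodesic Image theorem of Masur and Minsky \cite{MM} says that a geodesic in the curve complex has bounded image in any subsurface that all of its vertices cut. Webb \cite{We} showed that the bound does not depend on the surface, and the explicit values have since been lowered \cite{Jin,KK}. For $\mathrm{Out}(F_n)$, one counterpart of the curve complex is Hatcher's \emph{sphere complex} $\SC(M_n)$ of the doubled handlebody $M_n=\#^nS^2\times S^1$ \cite{Hat}, also called the splitting complex. In this paper we find the best constant in the corresponding theorem for $\SC(M_n)$.

We first recall the projection introduced by Sabalka and Savchuk \cite{SS}. A \emph{submanifold} $X$ of $M_n$ is a component of the result of cutting $M_n$ along a nonempty sphere system. It is a copy of $M_{g,b}$, the manifold $M_g$ with $b$ open balls removed. The vertices of the \emph{disk and sphere complex} $\DS(X)$ are the isotopy classes of essential, non-boundary-parallel spheres and properly embedded disks in $X$, and disjoint classes span simplices. The spheres span the subcomplex $\SC(X)$. The \emph{projection} $\pi_X(a)\subset\DS(X)$ of a sphere $a$ consists of the components of $a\cap X$ which are such disks or spheres, once $a$ meets $\partial X$ minimally. Each disk has two \emph{caps}, the spheres obtained by closing it up along $\partial X$. Distances are measured in $1$-skeleta, and $d_X(a,b)$ is the diameter of $\pi_X(a)\cup\pi_X(b)$ in $\DS(X)$.

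The main theorem of \cite{SS} bounds the projection to $X=M_n-S$ of any geodesic avoiding a nonseparating sphere $S$. Hamenst\"adt and Hensel \cite[Theorem 5.5]{HH} proved a version whose target is $\SC(\hat X)$, where $\hat X\cong M_{n-1}$ is $X$ with its boundary filled in by balls. Both proofs use the hyperbolicity of $\SC(M_n)$ \cite{HM,HiHo}. Neither gives a numerical bound or a bound independent of $n$, and to our knowledge it remains open how the hyperbolicity constant depends on $n$ (see \cite{CQR}). There are related theorems for geodesics in the free factor complex \cite{BF,Ta}, whose constants are also allowed to depend on $n$. Our main results are the following.

\begin{introBGI}[Bounded Geodesic Image]
Let $n\ge2$ and let $X$ be any submanifold of $M_n$. If every vertex of a geodesic segment, ray or line $\gamma$ in $\SC(M_n)$ has nonempty projection to $X$, then $\pi_X(\gamma)$ has diameter at most $8$ in $\DS(X)$.
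\end{introBGI}

For $X=M_n-S$ the hypothesis says only that $\gamma$ avoids $S$. In that case the caps have diameter at most $8$ in $\SC(X)$, and the theorem of Hamenst\"adt and Hensel also holds with constant $8$ (Theorem~\ref{thm:caps}).

\begin{introSharp}[Sharpness]
Let $n\ge11$, let $S\subset M_n$ be a nonseparating sphere, and let $X=M_n-S$. There is a geodesic $\gamma$ in $\SC(M_n)$, avoiding $S$, such that $\pi_X(\gamma)$ has diameter $8$ in $\DS(X)$ and its set of caps has diameter $8$ in $\SC(X)$.
\end{introSharp}

The theorem of \cite{SS} also allows $M_n$ to be replaced by a submanifold $Y$ that exhausts it, provided $\SC(Y)$ is hyperbolic. We observe in Proposition~\ref{prop:Y} that in those cases the whole target has diameter at most $6$, so that hypothesis can be dropped.

The idea of the upper bound is as follows. If innermost disks of two spheres $a$ and $b$ meet in an essential circle, then a subdisk of each combine into a sphere lying in $X$. Surgery along $b$ does not increase distances to $b$, so $X$ contains a sphere within $d(a,b)$ of $b$, and likewise for $a$. It follows that the ball about $a$ of radius $d(a,\sigma)-2$, where $\sigma$ is a component of $\partial X$, has projection of diameter at most $2$. By the triangle inequality, the two such balls about the endpoints of a geodesic cover all but four of its edges. This gives the bound $2+4+2$.

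The surgery is Hatcher's \cite{Hat}, and applying it along a path is the combing of Hilion and Horbez \cite{HiHo}. Spheres made of two disks are analogues of the unicorn arcs of \cite{HPW}. We work with partitions of ends, using corner arguments of the kind found in \cite{DK}.

Section~\ref{sec:ends} describes spheres and disks by partitions of ends. Section~\ref{sec:surgery} proves the contraction property, and Section~\ref{sec:BGI} deduces the upper bounds. The extremal geodesic is built in Section~\ref{sec:sharp}. Section~\ref{sec:future} lists what remains open.

\section{Spheres, Disks, and Partitions of Ends}\label{sec:ends}

Write $M=M_n$ and $F=\pi_1M$. Spheres and disks are taken up to isotopy. Two of them are \emph{disjoint} if they have disjoint representatives; this includes the case that they are equal. Paths may repeat vertices.

Let $\Omega=\partial F$ be the space of ends of the universal cover $\tilde M$. A \emph{cut} is a nonempty proper clopen set $U\subset\Omega$, and $U^*$ denotes its complement. Cuts $U$ and $V$ \emph{cross} if each of $U,U^*$ meets each of $V,V^*$. Otherwise they are \emph{nested}. Only finitely many translates of a cut cross a given cut, and no nontrivial element of $F$ preserves a pair $\{U,U^*\}$. We say $U$ is \emph{constant} on $H$ if $H\subset U$ or $H\subset U^*$. Thus $U$ and $H$ are nested exactly when $U$ is constant on $H$ or on $H^*$. Directly from the definitions,
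\begin{equation}\label{eq:same}
\text{if $U$ crosses $V$ and $U$ is constant on $H$, then $V$ is not constant on $H^*$.}
\end{equation}

Each lift of a sphere $a$ to $\tilde M$ divides $\Omega$ into two cuts. We call all cuts arising in this way \emph{sides} of $a$. The following facts are standard; see \cite{Hat,Ga,GP}, and \cite[Section 7]{HOP} for sphere systems that are not maximal.

\begin{theorem}\label{thm:dictionary}
\begin{enumerate}
\item A cut is a side of a sphere if and only if it crosses none of its translates. It then determines the sphere.
\item Two spheres are disjoint if and only if no side of one crosses a side of the other.
\item Given a sphere system $\Sigma$, every sphere system can be put in Hatcher normal form, in which each of its spheres meets $\Sigma$ minimally. The pieces into which $\Sigma$ cuts a minimally intersecting sphere are unique up to isotopy. A lift of such a sphere meets a lift of a sphere of $\Sigma$ if and only if their sides cross, and then they meet in one circle.
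\end{enumerate}
\end{theorem}

In particular, if $a$ and $b$ are disjoint then $\pi_X(a)\cup\pi_X(b)$ spans a simplex. This is the Lipschitz property of \cite{SS}.

Fix a submanifold $X$ and a lift $\tilde X\subset\tilde M$, with stabilizer $A\cong\pi_1X$. Each boundary sphere of $\tilde X$ has a side facing away from $\tilde X$. Let $\mH$ be the set of these sides. They are pairwise disjoint, and $A$ permutes them freely.

\begin{definition}
A \emph{pattern} with \emph{root} $H\in\mH$ is a partition of $H^*$ into two cuts, its \emph{halves}, each constant on every member of $\mH$. Two patterns with the same root are \emph{compatible} if some half of one is disjoint from some half of the other. Patterns with roots $H\ne H'$ are \emph{compatible} if the half of the first that misses $H'$ is disjoint from the half of the second that misses $H$.
\end{definition}

Each lift to $\tilde X$ of an essential disk in $X$ determines a pattern, whose halves are sides of the two caps of the disk. By Theorem~\ref{thm:dictionary}(3), the disks in $\pi_X(a)$ correspond to the sides $U$ of $a$ that cross exactly one $H\in\mH$. The pattern is then $\{U-H,\,U^*-H\}$.

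\begin{lemma}\label{lem:patterns}
A pattern comes from a disk if and only if it is compatible with its $A$-translates. It then determines the disk. Two disks are disjoint if and only if all of their patterns are compatible.
\end{lemma}

\begin{proof}
Disjoint lifts clearly have compatible patterns. For the converse, form a closed manifold $X'$ by gluing a copy of $M_{2,1}$ to each boundary sphere of $X$, and fix an essential disk in each copy. Given a pattern with a preferred half, enlarge that half by a fixed half of the fixed disk behind the root. This gives a cut for $X'$, which crosses exactly one lift of a component of $\partial X$.

Compatible patterns with different roots give nested cuts. So do two compatible patterns with the same root, if we choose the preferred halves so that one contains the other. By Theorem~\ref{thm:dictionary} for $X'$, we obtain a sphere, or two disjoint spheres, each meeting $\partial X$ in one circle. Their pieces in $X$ are the required disks. Any disk with the given pattern closes up to a sphere with the given cut, so uniqueness follows from the uniqueness of pieces.
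\end{proof}

\section{Surgery and Contraction}\label{sec:surgery}

We start with surgery along an innermost disk, expressed in terms of cuts.

\begin{lemma}[Surgery]\label{lem:surgery}
Let $V$ be a side of a sphere and let $\mF$ be a finite set of spheres. Among the sides of members of $\mF$ that cross $V$, let $W$ be minimal under inclusion, and say $W$ is a side of $y\in\mF$. Then $W_1=W\cap V$ and $W_2=W\cap V^*$ are sides of spheres, called the \emph{children} of $y$. Each child is disjoint from every member of $\mF$ that is disjoint from $y$, and has fewer sides crossing $V$ than $y$ has.
\end{lemma}

\begin{proof}
Let $Z\subsetneq W$ be a side of a member of $\mF$. Then $Z$ does not cross $V$, while $Z^*\supset W^*$ meets both $V$ and $V^*$. Hence
\begin{equation}\label{eq:inside}
Z\subset W_1\quad\text{or}\quad Z\subset W_2.
\end{equation}
If a member of $\mF$ is disjoint from $y$, each of its lifts has a side contained in $W$ or in $W^*$. So its sides are nested with $W_1$ and $W_2$.

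Next we show that $W_i$ and $gW_i$ are nested for $g\ne1$. This is clear if $W\cap gW=\emptyset$. It follows from \eqref{eq:inside} if $gW\subset W$ or $g^{-1}W\subset W$. In the remaining case $W^*\cap gW^*=\emptyset$. Applying \eqref{eq:inside} to $gW^*$ and $g^{-1}W^*$, we find $V_1\in\{V,V^*\}$ and $V_2\in\{gV,gV^*\}$ with $gW^*\subset V_1$ and $W^*\subset V_2$. Then $V_1$ meets both $V_2$ and $V_2^*$, and $V_2$ meets $V_1^*$. Since $V_1$ and $V_2$ are nested, $V_1^*\cap V_2^*=\emptyset$. Therefore
$$(W^*\cup V_1^*)\cap(gW^*\cup V_2^*)=\emptyset.$$
The first of these sets contains $W_i$ or $W_i^*$, and the second contains $gW_i$ or $gW_i^*$. So $W_i$ is nested with its translates, and is a side of a sphere.

Finally, suppose $gV$ does not cross $W$. It does not cross $V$ either. By \eqref{eq:same}, $W$ and $V$ are constant on the same member of $\{gV,gV^*\}$, so $gV$ does not cross $W_i$. Since $V$ crosses $W$ but not $W_i$, the number of crossings drops.
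\end{proof}

The next definition expresses that a disk of one sphere and a disk of another have a common boundary, and that both avoid $\sigma$.

\begin{definition}
Let $\sigma$ be a sphere. A pair of cuts $(U,V)$ is \emph{clean} for $\sigma$ if $U\cap V\neq\emptyset$ and every lift of $\sigma$ has a side contained in one of the three sets $U\cap V$, $U^*$, $V^*$.
\end{definition}

\begin{proposition}\label{prop:clean}
If a side of $a$ and a side of $b$ form a clean pair for $\sigma$, then $d(a,\sigma)$ and $d(b,\sigma)$ are both at most $d(a,b)+1$.
\end{proposition}

\begin{proof}
Let $L=d(a,b)$ and let $V$ be the given side of $b$. By symmetry it suffices to treat $b$. Suppose for a contradiction that no sphere within distance $L$ of $b$ is disjoint from $\sigma$. Consider all paths $b=y_0,\dots,y_L$ such that $y_L$ has a side $U$ with $(U,V)$ clean. Choose one minimizing the sum over $k$ of the number of sides of $y_k$ that cross $V$.

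The cuts $U$ and $V$ cross. Otherwise, as $U\cap V\ne\emptyset$, one of them would be constant on each of $U\cap V$, $U^*$, $V^*$, and then $y_L$ or $b$ would be disjoint from $\sigma$.

Apply Lemma~\ref{lem:surgery} with $\mF=\{y_0,\dots,y_L\}$, choosing $W\subset U$. The sphere $y$ with side $W$ is not $b$. Replacing every occurrence of $y$ by one of its children, whichever we like, gives a path from $b$ of length $L$ with a smaller sum. By minimality $y=y_L$. Thus $gW=U_1$ for some $g\in F$ and $U_1\in\{U,U^*\}$. Note that $U_1\subset gU$ and that $U$ crosses $gV$.

Choose $V_1\in\{gV,gV^*\}$ contained in $V$ or in $V^*$. The children of $y_L$ have sides $U_1\cap V_1$ and $U_1-V_1$. Given a lift of $\sigma$, let $H$ be a side of it provided by the cleanness of $(U,V)$, and let $H'\in\{H,H^*\}$ be one provided by the cleanness of $(gU,gV)$.

\emph{Case 1: $V_1\subset V$.} If $H\subset V^*$ then $H$ misses $V_1$. If $H'\subset gU^*$ then $H'$ misses $U_1$. Otherwise $U_1$ is constant on $H$ and $V_1$ is constant on $H'$, so $H'=H$ by \eqref{eq:same}. In every case $U_1\cap V_1$ is nested with $H$. So a child of $y_L$ is disjoint from $\sigma$. It lies within distance $L$ of $b$, a contradiction.

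\emph{Case 2: $V_1\subset V^*$.} The child with side $U_1-V_1$ has the side
$$U_2=U-V_1\ \text{ if } U_1=U,\qquad U_2=U\cup V_1\ \text{ if } U_1=U^*.$$
We show that $(U_2,V)$ is clean, which contradicts minimality. Since $U_2\cap V=U\cap V$, there is something to check only when $U_1=U^*$ and $H\subset U^*$. In this case $gU^*\subsetneq U\subset H^*$, so neither $H$ nor $H^*$ lies in $gU^*$. Hence $V_1$ is constant on $H'$, and $H'=H$ by \eqref{eq:same}. Thus either $H\subset V_1\subset V^*$ or $H\subset U_2^*$, as required.
\end{proof}

When there is no clean pair, the following lemma will apply. Topologically, its hypothesis says that the two disks meet in at most one arc.

\begin{lemma}\label{lem:corner}
Let $D,D'$ be disks in $X$ such that any two of their patterns with different roots are compatible. If they have no root in common, they are disjoint. If they have patterns with a common root $H$, let $\mathcal P$ be the common refinement of these two partitions. Then for each part $C\in\mathcal P$, the pattern $\{C,H^*-C\}$ comes from a disk disjoint from both $D$ and $D'$.
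\end{lemma}

\begin{proof}
The first claim is Lemma~\ref{lem:patterns}. For the second, let $1\ne g\in A$. Let $P$ be the union of the half of $D$ and the half of $D'$ that have root $H$ and miss $gH$. Let $P'$ be the union of the two halves that have root $gH$ and miss $H$. By compatibility, $P\cap P'=\emptyset$.

The set $H^*-P$ is the part of $\mathcal P$ containing $gH$. So every union of parts of $\mathcal P$ that misses $gH$ lies in $P$. Likewise every union of parts of $g\mathcal P$ that misses $H$ lies in $P'$. Hence any pattern coarser than $\mathcal P$ is compatible with any pattern coarser than $g\mathcal P$. At the root $H$ itself, $C$ misses a half of $D$ and a half of $D'$. Now apply Lemma~\ref{lem:patterns}.
\end{proof}

\begin{theorem}[Contraction]\label{thm:contraction}
Let $\sigma$ be a component of $\partial X$, and suppose $d(a,b)\le d(a,\sigma)-2$. Then any $D\in\pi_X(a)$ and $D'\in\pi_X(b)$ are disks satisfying the hypothesis of Lemma~\ref{lem:corner}. In particular $d_X(a,b)\le2$.
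\end{theorem}

\begin{proof}
Both $a$ and $b$ have distance at least $2$ from $\sigma$, so $D$ and $D'$ are disks. Suppose they have incompatible patterns with roots $H\ne H'$. Let $U$ and $V$ be the sides of $a$ and $b$ which induce these patterns and satisfy $H'\subset U^*$ and $H\subset V^*$. Incompatibility gives $U\cap V\ne\emptyset$. Both $U$ and $V$ are constant on all other members of $\mH$. So every member of $\mH$ lies in $U\cap V$, $U^*$ or $V^*$. Every lift of $\sigma$ has a side contained in a member of $\mH$, so $(U,V)$ is clean. This contradicts Proposition~\ref{prop:clean}.
\end{proof}

\section{The Bounded Geodesic Image Theorem}\label{sec:BGI}

Contraction gives an estimate for arbitrary paths.

\begin{proposition}[Detour Inequality]\label{prop:detour}
Let $\sigma$ be a component of $\partial X$, and let $a_0,\dots,a_L$ be a path in $\SC(M)$ whose vertices all have nonempty projection to $X$. Then
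$$d_X(a_0,a_L)\le\max\{4,\ 8+L-d(a_0,\sigma)-d(a_L,\sigma)\}.$$
\end{proposition}

\begin{proof}
For $i=0,L$ let $r_i=\max\{0,d(a_i,\sigma)-2\}$. Put $p=\min\{L,r_0\}$ and $q=\max\{p,L-r_L\}$. We have $d_X(a_0,a_p)\le2$, trivially if $p=0$ and by Theorem~\ref{thm:contraction} otherwise. Similarly $d_X(a_q,a_L)\le2$. Choosing one vertex from each of $\pi_X(a_p),\dots,\pi_X(a_q)$ gives a path of length $q-p\le\max\{0,L-r_0-r_L\}$. Add the three estimates.
\end{proof}

\begin{theorem}[Bounded Geodesic Image]\label{thm:BGI}
Let $n\ge2$ and let $X$ be any submanifold of $M_n$. If every vertex of a geodesic segment, ray or line $\gamma$ in $\SC(M_n)$ has nonempty projection to $X$, then $\pi_X(\gamma)$ has diameter at most $8$ in $\DS(X)$.
\end{theorem}

\begin{proof}
A subsegment $a_0,\dots,a_L$ of $\gamma$ has $L\le d(a_0,\sigma)+d(a_L,\sigma)$. Apply Proposition~\ref{prop:detour}.
\end{proof}

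Now let $S$ be nonseparating and let $X=M-S$, with boundary spheres $S^+$ and $S^-$. A vertex $\Delta$ of $\DS(X)$ determines a sphere $\hat\Delta$ in $\hat X$, disks being closed up inside the added balls. Call $\Delta$ \emph{trivial} if $\hat\Delta$ bounds a ball. On nontrivial vertices the map $\Delta\mapsto\hat\Delta$ preserves disjointness. We regard a sphere in $X$ as its own cap.

\begin{theorem}\label{thm:caps}
If a geodesic $\gamma$ in $\SC(M)$ avoids $S$, then the set of caps of $\pi_X(\gamma)$ has diameter at most $8$ in $\SC(X)$. If $\gamma$ also avoids the trivial spheres of $X$, then the image of this set has diameter at most $8$ in $\SC(\hat X)$.
\end{theorem}

\begin{proof}
The proof of Proposition~\ref{prop:detour} goes through for caps, given three observations.

First, a disk $D\in\pi_X(a)$ is never trivial, as noted in \cite{HH}. Otherwise, if say $\partial D\subset S^+$, it cuts off a copy of $S^2\times I$ containing $S^-$. A piece of $a$ meeting $S^-$ lies in this region, so it is not a disk. The region lifts to $\tilde M$, so by Theorem~\ref{thm:dictionary}(3) the piece is an annulus from $S^-$ to $S^+$. Counting $\partial D$, there are then more circles of $a$ on $S^+$ than on $S^-$, which is absurd.

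Second, let $D,D'$ be nontrivial disks as in Lemma~\ref{lem:corner}. We claim that any cap of $D$ and any cap of $D'$ are disjoint from a common nontrivial sphere. Halves of compatible patterns with different roots are nested, which settles the case of no common root. Otherwise choose $C\in\mathcal P$ meeting the limit set of $A$. Then $C^*$ meets it too, since both halves of $D$ do. So the sphere with side $C$ is nontrivial. It is disjoint from all four caps, because each half at the common root is constant on $C$.

Third, choose points $\xi_H\in H^*$ for $H\in\mH$, equivariantly, and assign to each disk the cap given by the half missing $\xi_H$. Disjoint vertices are assigned disjoint caps. This converts the middle path in the proof of Proposition~\ref{prop:detour} to a path of caps of the same length.
\end{proof}

The remaining cases of the theorem of \cite{SS} have $X=Y-S$, where $Y\ne M_n$ is the connected complement of a sphere system and $n\ge3$. Then $X\cong M_{n-k,2k}$ with $k\ge2$, and the following applies.

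\begin{proposition}\label{prop:Y}
If $X\not\cong M_{0,4}$ has at least four boundary spheres, then $\diam\SC(X)\le4$ and $\diam\DS(X)\le6$.
\end{proposition}

\begin{proof}
Call a sphere \emph{small} if it is formed by tubing two boundary spheres together along an arc. Every sphere in $X$ is disjoint from a small one. Small spheres on disjoint pairs of boundary spheres are disjoint. Hence two on the same pair are within distance $2$. If the pairs share one member, both small spheres are disjoint from a sphere surrounding all three boundary spheres, and this sphere is not boundary parallel. So $\diam\SC(X)\le4$. Finally, every disk has a cap that is not boundary parallel.
\end{proof}

\section{Sharpness of the Constant}\label{sec:sharp}

\begin{theorem}[Sharpness]\label{thm:sharp}
Let $n\ge11$, let $S\subset M_n$ be a nonseparating sphere, and let $X=M_n-S$. There is a geodesic $\gamma$ in $\SC(M_n)$, avoiding $S$, such that $\pi_X(\gamma)$ has diameter $8$ in $\DS(X)$ and its set of caps has diameter $8$ in $\SC(X)$.
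\end{theorem}

We first build three consecutive vertices at one end of $\gamma$. We then join two copies of this configuration, twisting heavily at each of the five middle vertices. Distance in $\DS(X)$ is bounded below by studying the word spelled by an arc from $S^+$ to $S^-$. For earlier lower bounds of this kind based on Whitehead graphs, see \cite{BST,SS2,Ham}.

\subsection{Four Lemmas}

Let $c$ be a sphere in a closed manifold $M_m$, with Bass--Serre tree $T_c$. An element or subgroup of $F_m$ is \emph{elliptic for $c$} if it fixes a vertex of $T_c$. The translation length $\|g\|_c$ of $g\ne1$ is the number of $\langle g\rangle$-orbits of lifts of $c$ that separate its fixed points $g^{\pm\infty}$.

\begin{lemma}\label{lem:fill}
Let $B\le F_m$ be non-elliptic for $c$, and let $\mathcal E$ be the set of edges of $T_c$ on axes of elements of $B$. Suppose $F_m$ is generated by the elements $g$ with $g\mathcal E\cap\mathcal E\ne\emptyset$, which include those of $B$. Then $B$ is elliptic for no sphere disjoint from $c$.
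\end{lemma}

\begin{proof}
Suppose $B$ is elliptic for a sphere $c'\ne c$ disjoint from $c$. Remove the open $c'$-edges from the tree dual to $c\cup c'$. Then $B$ preserves one of the remaining components, which therefore contains $\mathcal E$. All the given generators preserve this component. So $F_m$ is elliptic for $c'$, which is impossible.
\end{proof}

\begin{lemma}\label{lem:remote}
Let $G\le F$ have finite rank at least $3$ and be non-elliptic for $S$. Then $G$ has a primitive element $g$ with the following property: every path of length at most $3$ from a sphere for which $g$ is elliptic to $S$ contains a sphere for which $G$ is elliptic.
\end{lemma}

We call such a $g$ \emph{remote} in $G$. Its $G$-conjugates are remote, and it is not elliptic for $S$.

\begin{proof}
If $G$ is not elliptic for $c$, the minimal $G$-subtree of $T_c$ defines a simplex $c|G$ of the splitting complex of $G$. Disjoint spheres give faces of a common simplex. The free factor complex of $G$ has infinite diameter \cite{KL}, and taking vertex groups is a coarsely Lipschitz map to it from the splitting complex. So some primitive $g\in G$ is elliptic in no splitting within distance $3$ of $S|G$. This $g$ has the required property.
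\end{proof}

Now fix a basis of $F_m$. We say $g$ \emph{contains} a word $w$ if $w$ is a subword of some cyclically reduced conjugate of $g$. The next statement is a form of Whitehead's cut vertex lemma \cite{Wh}.

\begin{lemma}\label{lem:whitehead}
For each sphere $c$, one can color the basis letters and their inverses red and blue, using both colors and leaving at most one of the $2m$ symbols uncolored, so that the following holds. In each cyclic word $g$, subwords $e^{-1}e'$ with $e,e'$ of different colors occur at most $\|g\|_c$ times.
\end{lemma}

\begin{proof}
Let $U$ be a side of $c$. At a vertex of the Cayley tree, color a direction red if all ends beyond it lie in $U$, and blue if they all lie in $U^*$. Start anywhere and follow uncolored directions, without backtracking, for as long as possible. Since $U$ is clopen, this stops at a vertex with at most one uncolored direction and with both colors present. Use the coloring at that vertex. Each occurrence of $e^{-1}e'$ along the axis of $g$ gives a different lift of $c$ separating $g^{\pm\infty}$.
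\end{proof}

The last lemma is a twisting estimate in the spirit of \cite{CP}.

\begin{lemma}\label{lem:twist}
Let $u$ be a cyclically reduced word that is elliptic for no sphere disjoint from $c$. There is $r\ge4$ such that $\|g\|_{c'}\ge4$ whenever $c'$ is disjoint from $c$ and $g$ contains $u^{\pm r}$.
\end{lemma}

\begin{proof}
Let $\pr\colon\partial F_m\to[-\infty,\infty]$ be the projection to the axis of $u$ in the Cayley tree, scaled so that $u$ translates by $1$ and the identity vertex is at $0$. Choose sides $U$ of $c$ and $W$ of $c'$ containing $u^{+\infty}$ but not $u^{-\infty}$. There is an integer $k\geq1$, independent of $c'$, with $\{\pr\ge k\}\subset U\subset\{\pr>-k\}$. Each $u^iU$ is nested with $W$, so it contains $W$ or is contained in $W$. After translating $W$ by a power of $u$, we have $uU\subset W\subset U$. Thus
$$\{\pr\ge k+1\}\subset W\subset\{\pr>-k\}.$$
Put $r=2k+4$. After conjugating and perhaps inverting $g$, we have $\pr(g^{-\infty})\le-k$ and $\pr(g^{+\infty})\ge k+4$. So $W,uW,u^2W,u^3W$ all separate $g^{\pm\infty}$. They lie in distinct $\langle g\rangle$-orbits, since the cyclic word $g$ is longer than $u^3$.
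\end{proof}

\subsection{One End of the Geodesic}

\begin{proposition}\label{prop:block}
For $n\ge11$ there are a path $a_0,a_1,a_2$ in $\SC(M)$, a disk $D\in\pi_X(a_0)$, and a decomposition of $X$ into connected pieces $X^+,X^0,X^-$ such that:
\begin{enumerate}
\item $X^+$ is simply connected and is bounded by $S^+$ and three spheres of $\partial X^0$. The piece $X^-$ has infinite cyclic fundamental group and is bounded by $S^-$ and the remaining sphere $z$ of $\partial X^0$. The sphere $a_2$ misses $X^0$.
\item $B=\pi_1X^0$ is elliptic for no sphere of $\hat X$ disjoint from $\hat D$.
\item $d(a_0,S)\ge4$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $\Gamma$ be the graph with vertices $v^+,v^-,o$ and the following edges: an edge $s$ from $v^+$ to $v^-$; edges $x_{ij}$ from $v^+$ to $o$ and $y_{ij}$ from $v^-$ to $o$, for $i\in\{0,1\}$ and $j\in\{1,2,3\}$; and $n-11$ loops at $o$. It has rank $n$. View $M$ as the double of a handlebody neighborhood of $\Gamma$, with $S$ dual to $s$.

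The pieces of $M$ at $v^+$ and $v^-$ together form a $3$-sphere with equator $S$, with six holes $x_{ij}$ above it and six holes $y_{ij}$ below it. In this region choose the following spheres, each cut by $S$ into an upper and a lower disk:
\begin{itemize}
\item six disjoint spheres $q_{ij}$, enclosing the holes $x_{ij}$ and $y_{ij}$, which together bound a central region $R\cong M_{0,6}$;
\item a sphere $b\subset R$ enclosing $q_{01},q_{02},q_{03}$;
\item disjoint spheres $p_1,p_2\subset R$, with $p_j$ enclosing $q_{0j}$ and $q_{1j}$.
\end{itemize}
Let $D$ be the upper disk of $b$. Let $\alpha\subset X$ be an arc following the path $y_{01}x_{03}^{-1}x_{13}y_{03}^{-1}$, which leaves the lower disk of $p_1$ on its enclosed side, arrives at the lower disk of $p_2$ on its non-enclosed side, and otherwise misses $p_1\cup p_2$. Let $a_2$ be the result of tubing $p_1$ to $p_2$ along $\alpha$. It is essential, since the loop $x_{01}^{-1}x_{03}$ meets it once.

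\smallskip
\emph{Proof of (1).} The pieces of $a_2$ in $X$ are two upper disks and a lower annulus $P$. Let $X^+$ be a regular neighborhood of the union of $S^+$ and the two disks. Let $X^-$ be a regular neighborhood of $S^-\cup P$, so $\pi_1X^-\cong\mathbb Z$. The circles $\partial P$ cut $S^-$ into two disks and an annulus. By the choice of sides for $\alpha$, the frontier of $X^-$ is a chain consisting of one disk, a copy of $P$, the annulus, another copy of $P$, and the other disk. So it is a sphere $z$. The remainder $X^0$ is connected because $X-(p_1\cup p_2)$ is.

\smallskip
\emph{Proof of (2).} With basepoint $o$, the group $B$ contains the loops of $\Gamma$ at $o$, the elements $t_j=x_{0j}^{-1}x_{1j}$ and $y_{0j}^{-1}y_{1j}$ for $j=1,2,3$, and the element
$$\beta=(y_{03}^{-1}y_{01})\,t_3\,(y_{03}^{-1}y_{02}),$$
which runs through the inside of the tube. Each of $t_1,t_2,t_3,\beta$ meets $\hat D$ once. The corresponding edges on their axes are carried to one another by the elements $x_{0j}^{-1}x_{0k}$ and $y_{03}^{-1}y_{01}$. Together with $B$ these generate $\pi_1(\Gamma-s)=\pi_1\hat X$. So Lemma~\ref{lem:fill} applies.

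\smallskip
\emph{Proof of (3).} The group $K=\pi_1(M-R)$ has a basis consisting of the loops at $o$ and the six elements $x_{ij}^{-1}sy_{ij}$. Each of these six meets $S$ once, and the corresponding edges are carried to one another by the elements $x_{ij}^{-1}x_{kl}$. By Lemma~\ref{lem:fill},
\begin{equation}\label{eq:K}
\text{$K$ is elliptic for no sphere disjoint from $S$.}
\end{equation}
The arc $\alpha$ meets $M-R$ in an arc from $q_{01}$ to $q_{03}$ and an arc from $q_{13}$ to $q_{03}$. Remove neighborhoods of these two arcs from $M-R$. The result $Q$ is bounded by four spheres, misses $a_2$, and has fundamental group $K$.

Fix a lift of $D$, with root $H$, and let $U$ be the enclosed side of the lift of $b$ containing it. We alter $b$ twice by the following operation, which preserves $D$.

Suppose $b,c,a_1$ are disjoint spheres whose union has connected complement. Let $\tilde Z$ be the lift of this complement adjacent to our lift of $b$ on the side $U$. Suppose some $g\ne1$ preserves $\tilde Z$ and has $g^{+\infty}\in H$. Applying a high power of $g$ to a lift of $c$ in $\partial\tilde Z$, we get one whose side $W$ facing away from $\tilde Z$ lies in $H$. Tube $b$ to $c$ along the image of a path in $\tilde Z$ between these two lifts. The new sphere is disjoint from $a_1$. It has the side $U-W$, which crosses $H$ and agrees with $U$ outside $H$. So its projection still contains $D$.

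For the first application, put the basepoint on $q_{02}\subset\partial Q$, and lift it next to our lift of $b$. The limit set of $K$ then meets $H$, since a conjugate of $x_{02}^{-1}sy_{02}$ in $K$ has a fixed point there. So we may choose a basis $g_1,g_2,\dots$ of $K$ with $g_1$ remote and, after conjugating, with $g_1^{+\infty}\in H$. Take a sphere system in $Q$ dual to this basis. Let $a_1$ and $c$ be its spheres dual to $g_2$ and $g_3$. The operation, with $g=g_1$, yields a sphere $b'$.

Let $K'=\pi_1(M-(a_1\cup b'))$. It contains $\pi_1(M-(a_1\cup b\cup c))$, which together with $g_2,g_3$ generates $\pi_1(M-b)$. It also contains a loop through the new tube which meets $b$ once. Hence $\langle K,K'\rangle=F$. Since $g_1\in K\cap K'$ and edge stabilizers are trivial,
\begin{equation}\label{eq:KK}
\text{$K$ and $K'$ are never elliptic for the same sphere.}
\end{equation}

As $g_1\in K'$, the group $K'$ is not elliptic for $S$, and its limit set meets $H$. Move the basepoint next to our lift of $b'$. Choose a basis $g_1',g_2',\dots$ of $K'$ with $g_1'$ remote in $K'$ and with attracting point in $H$. Let $c'\subset M-(a_1\cup b')$ be the sphere dual to $g_2'$. Apply the operation to $b',c',a_1$ with $g=g_1'$, and call the result $a_0$. Then $a_0,a_1,a_2$ is a path and $D\in\pi_X(a_0)$. The element $g_1'$ is elliptic for $a_0$, and $g_2'$ is not.

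Suppose $a_0=c_0,c_1,c_2,c_3=S$ is a path. Since $g_1'$ is remote, $K'$ is elliptic for some $c_i$, and $i\ge1$. Then $g_1$ is elliptic for $c_i$, so $K$ is elliptic for some $c_j$ with $j\ge i$. By \eqref{eq:KK} we have $j>i$, so $j\ge2$. This contradicts \eqref{eq:K}.
\end{proof}

\subsection{Joining Two Ends}

Choose a basepoint in $X^0$. The group $B$ has rank $n-4\ge7$. Fix a basis of $B$ and a dual sphere system in $X^0$. In the complement of this system choose a path $\iota^+$ from $S^+$ to the basepoint, a path $\iota^-$ from the basepoint to $S^-$ meeting $z$ once, and loops $\lambda,\eta_1,\eta_2$ that complete the basis of $B$ to a basis of $A=\pi_1X$. Here $\lambda$ is a generator of $\pi_1X^-$, transported along $\iota^-$, and $\eta_1,\eta_2$ pass through $X^+$ and miss $X^-$. From now on an \emph{arc} runs from $S^+$ to $S^-$, and we identify the homotopy class of $\iota^+g\iota^-$ with $g\in A$.

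Pick distinct basis letters $e,e_3,e_4,e_5,\lambda',\eta_1',\eta_2'$ of $B$, and let $S_j$ be the sphere dual to $e_j$. Put
$$I_2=\{\lambda,\eta_1,\eta_2\},\qquad I_j=\{e_j\}\quad(j=3,4,5),\qquad I_6=\{\lambda',\eta_1',\eta_2'\}.$$
There is a diffeomorphism $\rho$ of $X$ which is the identity on $\partial X\cup S_3\cup S_4\cup S_5$, exchanges $\lambda,\eta_1,\eta_2$ with $\lambda',\eta_1',\eta_2'$, and fixes the other letters and the classes of $\iota^\pm$. To obtain it, realize the exchange on the complement of the $S_j$ by \cite{La}, and then correct by sliding boundary spheres.

For $j=2,\dots,6$, choose a cyclically reduced word $u_j$ in the letters outside $I_j$ that has every reduced word of length three in those letters as a subword, and neither begins nor ends with $e^{\pm1}$. Take $u_6=\rho(u_2)$. By Lemma~\ref{lem:whitehead}, $u_2$ is elliptic in no free splitting of $B$. So if $u_2$ is elliptic for a sphere of $\hat X$, then $B$ is too. By Proposition~\ref{prop:block}(2), Lemma~\ref{lem:twist} applies to $u_2$ and $\hat D$. Let $r$ be the constant it gives, and set
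$$\mu_j=e^{|u_j|}u_j^{2r}.$$

Let $N$ be a large integer. Let $\theta$ be the diffeomorphism supported in $X^0$ that slides $z$ along $\mu_2^N$. It sends $\lambda$ to $\mu_2^N\lambda\mu_2^{-N}$, fixes the other letters, and sends the arc $g$ to $\theta(g)\mu_2^N$. For $j=3,4,5$, let $\tau_j$ slide $S^-$ along $\mu_j^N$ in the complement of $S_j$. It sends the arc $g$ to $g\mu_j^N$, and becomes isotopic to the identity in $\hat X$. All of these maps extend to $M$, fixing $S$. With $\Psi=\tau_3\tau_4\tau_5\rho$, define
$$\gamma=(\theta a_0,\ \theta a_1,\ a_2,\ S_3,\ \tau_3S_4,\ \tau_3\tau_4S_5,\ \Psi a_2,\ \Psi\theta a_1,\ \Psi\theta a_0).$$
This is a path, because $\theta a_2=a_2$, $\tau_jS_j=S_j$, $\rho S_5=S_5$, and $a_2$ misses each $S_j$. It avoids $S$ by Proposition~\ref{prop:block}(3) and because the $S_j$ do not separate $X$.

\begin{proposition}\label{prop:lower}
For large $N$, every path in $\DS(X)$ from $\theta D$ or one of its caps to $\Psi\theta D$ or one of its caps has length at least $8$.
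\end{proposition}

\begin{proof}
\emph{Step 1: five quasimorphisms.} Let $h_j(g)$ be the number of occurrences of $\mu_j$, less the number of occurrences of $\mu_j^{-1}$, per period of the periodic word determined by $g$. This is a homogeneous quasimorphism \cite{Br}. Put $\phi_j=h_j$ for $j=3,4,5$.

To define $\phi_2$, write $A=A'*\langle\lambda\rangle$, where $A'$ is generated by the other letters. Summing $h_2$ over the $A'$-syllables of the normal form gives one of Rolli's split quasimorphisms \cite{Ro}. Let $\phi_2$ be its homogenization, which sums $h_2$ over the $A'$-syllables of the cyclic normal form. The automorphism $\theta$ conjugates each of these syllables within $A'$, so $\phi_2\circ\theta=\phi_2$. Put $\phi_6=\phi_2\circ\rho^{-1}$. None of the $\phi_j$ depends on $N$.

The word $e^{|u_j|}$ occurs in $\mu_j$ only at the start, and $\mu_j$ does not end in $e$. So no proper prefix of $\mu_j$ is a suffix. Hence, if $\mu_j$ occurs in a power of a cyclically reduced word $w$, then $|w|\ge|\mu_j|$. It then occurs in $ww$, so $u_j^r$ is a subword of $w$. It follows that for all $j$,
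\begin{equation}\label{eq:contains}
\phi_j(g)\ne0\quad\Longrightarrow\quad g\text{ contains }u_j^{\pm r}.
\end{equation}
In particular $\phi_j(\mu_i)=0$ for $i\ne j$, while $\phi_j(\mu_j)=1$.

Fix an arc $g_0$ missing $D$ and meeting each cap of $D$ at most once. Its images under $\theta$ and $\Psi\theta$ are the arcs
$$v=\theta(g_0)\mu_2^N,\qquad v'=\rho\theta(g_0)\,\mu_6^N\mu_5^N\mu_4^N\mu_3^N.$$
The elements $\theta(g_0)$ and $\rho\theta(g_0)$ are products of $|g_0|$ conjugates of letters. Therefore
\begin{equation}\label{eq:large}
|\phi_j(v^{-1}v')|=N+O(1)\qquad(j=2,\dots,6).
\end{equation}

\emph{Step 2: five barriers.} Let $\mathcal Z_j$ be the set of spheres $c$ in $\hat X$ for which some $g$ has $\|g\|_c\le3$ and $\phi_j(g)\ne0$.

These sets are pairwise disjoint. Indeed, suppose $c\in\mathcal Z_i\cap\mathcal Z_j$ with $i\neq j$, and color the symbols as in Lemma~\ref{lem:whitehead}. By \eqref{eq:contains} and $r\ge4$, all colored symbols outside $I_i^{\pm1}$ have the same color. So do all those outside $I_j^{\pm1}$. These two families cover all colored symbols, and both include $e$ or $e^{-1}$. So only one color is used, a contradiction.

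Next, no sphere $c$ disjoint from $\theta\hat D$ lies in any $\mathcal Z_j$. To see this, let $\|g\|_c\le3$. By Lemma~\ref{lem:twist}, $\theta^{-1}(g)$ does not contain $u_2^{\pm r}$. So $\phi_2(g)=\phi_2(\theta^{-1}g)=0$. Moreover $g$ does not contain $\lambda\eta_1\lambda$, since otherwise $\theta^{-1}(g)$ would have the reduced syllable $\mu_2^N\eta_1\mu_2^{-N}$. By \eqref{eq:contains}, $\phi_j(g)=0$ for $j\ne2$ as well. The same argument, transported by $\rho$ and using $\phi_6$ and $\lambda'\eta_1'\lambda'$, shows that no sphere disjoint from $\Psi\theta\hat D=\rho\theta\hat D$ lies in any $\mathcal Z_j$.

\smallskip
\emph{Step 3: a short path meets every barrier.} Let $\Delta_0,\dots,\Delta_L$ be a path as in the statement, with $L\le7$. A trivial vertex of $\DS(X)$ cuts off a simply connected region containing $S^+$ or $S^-$, namely a neighborhood of an arc together with one or both boundary spheres. So exactly one class of arcs misses it. This arc can be chosen to miss any given disjoint vertex too, since that vertex lies outside the region or cuts off a smaller region of the same kind.

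For $1\le k\le L$, choose an arc $v_k$ meeting each of $\Delta_{k-1},\Delta_k$ at most once, and missing both if either is trivial. When neither is trivial, such an arc is given by an embedded path in the dual graph. Put $v_0=v$, $v_{L+1}=v'$ and $w_k=v_k^{-1}v_{k+1}$. If $\Delta_k$ is trivial, then $w_k=1$. Otherwise $w_k$ is freely homotopic in $\hat X$ to a loop meeting $\hat\Delta_k$ at most once on each of the two arcs and at most once in the added balls. So $\|w_k\|_{\hat\Delta_k}\le3$.

We have $v^{-1}v'=w_0\cdots w_L$. If $N$ is large, \eqref{eq:large} gives for each $j$ an index $k(j)$ with $\phi_j(w_{k(j)})\ne0$. Then $\Delta_{k(j)}$ is nontrivial and $\hat\Delta_{k(j)}\in\mathcal Z_j$. By Step 2, the five indices $k(j)$ are distinct and lie in $\{2,\dots,L-2\}$. This contradicts $L\le7$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sharp}]
Consider any path joining the endpoints of $\gamma$. If it contains $S$, it has length at least $8$ by Proposition~\ref{prop:block}(3). If not, it projects to a path of the same length from $\theta D$ to $\Psi\theta D$, so it has length at least $8$ by Proposition~\ref{prop:lower}. Hence $\gamma$ is a geodesic. Both diameters are at least $8$ by Proposition~\ref{prop:lower}, and at most $8$ by Theorems~\ref{thm:BGI} and~\ref{thm:caps}.
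\end{proof}

In this example $d(\theta a_0,S_3)=3=d(\theta a_0,S)-1$ and $d_X(\theta a_0,S_3)=3$. So the radius in Theorem~\ref{thm:contraction} is also optimal.

\section{Future Directions}\label{sec:future}

We have not determined the best constant in the individual ranks $n\le10$, or for the target $\SC(\hat X)$. In these cases we prove only that it is at most $8$.

Our argument avoids hyperbolicity, and it does not decide whether the complexes $\SC(M_n)$ are uniformly hyperbolic. Can Theorem~\ref{thm:contraction} be extended from innermost disks to larger ones, so as to give slim triangles as in \cite{HPW}?

Finally, do the theorems of \cite{BF,Ta} hold with constants independent of the rank? Our proof relies on surgery preserving disjointness, and does not apply directly to geodesics in the free factor complex.

\end{document}
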